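\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\EL}{E_{\mathrm{Las}}}

\begin{document}
\title{On interpreting many-sorted $\omega$-categorical theories in one sort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casanovas, Pel\'aez and Ziegler showed that each many-sorted
$\omega$-categorical theory can be interpreted, with no new induced
structure, in a one-sorted $\omega$-categorical theory. We derive this
from the Ryll-Nardzewski theorem by a single induction on formulas.
\end{abstract}

\section{Introduction}

The usual passage from many sorts to one takes the disjoint union of
the sorts and names each of them by a predicate. Infinitely many sorts
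then give infinitely many $1$-types, so the result is not
$\omega$-categorical. Casanovas, Pel\'aez and Ziegler
\cite[Corollary 3.2]{CPZ} proved that a many-sorted
$\omega$-categorical theory nevertheless has a complete interpretation
in a one-sorted one. The purpose of this note is to give a simpler
proof of their theorem, which appears below as
Corollary~\ref{main}. As in \cite{CPZ}, it yields Ivanov's result
\cite{Iv} that a one-sorted $\omega$-categorical theory need not be
$G$-compact (Corollary~\ref{ivanov}).

We add a new sort of points to a countable model $M$, and colour each
set of $n$ points by an element of the $n$-th sort of $M$. This is done
so that the $2^k$ sets created by adjoining a point to $k$ given points
can have any prescribed colours. A quantifier over the new point can
then be replaced by $2^k$ quantifiers over $M$, and so every formula
about $k$ distinct points becomes a formula of $M$ about their $2^k-1$
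colours. Hence the sort of points is $\omega$-categorical, and the case
$k=0$ shows that $M$ has acquired no new structure.

The proof in \cite{CPZ} first builds an auxiliary theory by a
many-sorted version of Fra\"{\i}ss\'e's theorem. It shows that certain
sorts are stably embedded and determines their induced structure. The
given theory is then attached to these sorts by a lemma on expansions,
which rests on the characterisation of stable embeddedness by extension
of automorphisms \cite{CH}, adapted to countable saturated models. Our
induction replaces all of these steps. It needs no amalgamation,
saturated models or automorphisms, and stable embeddedness comes out as
a by-product. The classification of the auxiliary theory in
\cite[Section 4]{CPZ} is a separate matter, which we do not discuss.

The construction itself is not new. Coding infinitely many sets by
tuples of increasing length goes back to Cherlin and Hrushovski (see
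\cite{La} and \cite[Proposition 3.4]{BEKP}). Generic maps from
$n$-element sets to the $n$-th sort are suggested in the introduction
of \cite{Iv} for one particular structure, although the example there
is then built by amalgamation. For generic functions of one fixed
arity, Walsberg \cite[Section 2]{Wa} obtains a relative quantifier
elimination like our Lemma~\ref{translation}, by way of model
completeness and amalgamation. What we contribute is the direct proof
of such an elimination for the maps that Ivanov suggested, over an
arbitrary countable structure, and the observation that it gives the
whole theorem. The elimination is proved in
Section~\ref{section:elimination} and applied in
Section~\ref{section:interpretation}.

\section{$M^\ast$ and the elimination of points}
\label{section:elimination}

All languages are countable, and in particular have at most countably
many sorts. Let $M$ be an at most countable structure in a many-sorted
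language $L$. List its sorts as $M_1,M_2,\ldots$, with repetitions if
there are only finitely many. The sorts may be finite, but we take them
to be non-empty.\footnote{If empty sorts are allowed, leave them out of
the list and interpret them by the empty set. If no sort is left, there
is nothing to prove.}

The first lemma provides an extension property like that of the random
graph.

\begin{lemma}\label{colouring}
There is a map $c$ which assigns to each non-empty finite
$B\subseteq\omega$ a colour $c(B)\in M_{|B|}$ and satisfies
\begin{itemize}
\item[$(\ast)$] for every finite $A\subseteq\omega$ and every family
  $(m_B)_{B\subseteq A}$ with $m_B\in M_{|B|+1}$ there is
  $b\in\omega\setminus A$ such that $c(B\cup\{b\})=m_B$ for all
  $B\subseteq A$.
\end{itemize}
\end{lemma}
\begin{proof}
There are countably many such pairs $(A,(m_B))$. Enumerate them as
$(A_i,(m^i_B))$, $i<\omega$, and choose $b_0<b_1<\cdots$ with $b_i$
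above all elements of $A_i$. Put $c(B\cup\{b_i\})=m^i_B$ for
$B\subseteq A_i$. No set is coloured twice, since the largest element
of $B\cup\{b_i\}$ determines $i$ and the other elements form $B$. Give
each remaining set any colour of the right sort.
\end{proof}

\begin{defi}\rm
Fix such a map $c$. The structure $M^\ast$ consists of $M$, a new sort
$X=\omega$ of \emph{points}, and relations $C_n\subseteq X^n\times M_n$
for $n\geq1$. Here $C_n$ is the graph of the map
\[f_n(a_1,\ldots,a_n)=c(\{a_1,\ldots,a_n\}),\]
which is defined on the $n$-tuples of distinct points.
\end{defi}

Each $f_n$ maps onto $M_n$, by $(\ast)$ with $|A|=n-1$. For a tuple
$\bar a=(a_1,\ldots,a_k)$ of distinct points, $k\geq0$, let
\[c[\bar a]=\bigl(c(\{a_i:i\in I\})\bigr)_{\emptyset\neq I\subseteq\{1,\ldots,k\}}\]
be the finite tuple of its colours. Let $\bar u_k$ be the corresponding
tuple of new variables $u_I$, where $u_I$ has sort $M_{|I|}$. Thus
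$\bar u_{k+1}$ consists of $\bar u_k$ and the tuple $\bar w_k$ of those
of its variables $u_I$ with $k+1\in I$. In this notation $(\ast)$ says:
\begin{itemize}
\item[$(\ast\ast)$] as $b$ ranges over the points outside $\bar a$, the
  tuple $c[\bar ab]$ ranges over exactly those values of
  $\bar u_{k+1}$ in which $\bar u_k$ has the value $c[\bar a]$.
\end{itemize}

\begin{lemma}\label{translation}
Let $\varphi(\bar x,\bar v)$ be a formula in the language of $M^\ast$,
where $\bar x=(x_1,\ldots,x_k)$ are variables for points and $\bar v$
are variables of $L$. There is an $L$-formula
$\varphi'(\bar u_k,\bar v)$ such that
\[M^\ast\models\varphi(\bar a,\bar m)\;\Leftrightarrow\;
  M\models\varphi'(c[\bar a],\bar m)\]
for all $k$-tuples $\bar a$ of distinct points and all values $\bar m$
of $\bar v$.
\end{lemma}
\begin{proof}
We use induction on the number of connectives and quantifiers in
$\varphi$, for all $k$ and $\bar v$ at once.

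An atomic $L$-formula is left as it is. The formula $x_i=x_j$ becomes
$\top$ if $i=j$ and $\bot$ otherwise. The formula
$C_n(x_{i_1},\ldots,x_{i_n},t(\bar v))$, where $t$ is an $L$-term,
becomes $u_{\{i_1,\ldots,i_n\}}=t(\bar v)$ if the indices are distinct
and $\bot$ otherwise. The translation commutes with the connectives and
with quantifiers over the sorts of $M$.

There remains the case $\varphi=\exists x_{k+1}\,\psi(\bar x,x_{k+1},\bar v)$.
The induction hypothesis applies to $\psi$ and to the formulas
$\psi_i(\bar x,\bar v)=\psi(\bar x,x_i,\bar v)$ for $1\leq i\leq k$. Put
\[\varphi'\;=\;\psi_1'\vee\cdots\vee\psi_k'\vee
  \exists\bar w_k\,\psi'(\bar u_{k+1},\bar v).\]
At $(c[\bar a],\bar m)$, the disjunct $\psi_i'$ holds if and only if
$a_i$ is a witness for $\varphi(\bar a,\bar m)$. By $(\ast\ast)$ the
last disjunct holds if and only if $M\models\psi'(c[\bar ab],\bar m)$
for some $b$ outside $\bar a$, that is, if and only if there is a
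witness outside $\bar a$.
\end{proof}

\section{Interpretation in the sort of points}
\label{section:interpretation}

\begin{defi}\rm
A \emph{complete interpretation} of $M$ in a one-sorted structure $N$
consists of a map onto each sort of $M$ from a subset of some finite
power of $N$, with the following property: a relation on a finite
product of sorts of $M$ is $0$-definable in $M$ if and only if its
preimage under these maps is $0$-definable in $N$.
\end{defi}

The ``only if'' part makes the domains and kernels of the maps
$0$-definable and says that $M$ is interpreted in $N$. The ``if'' part
says that the structure induced by $N$ is exactly that of $M$. Both are
recorded in $\Th(N)$, so the same formulas completely interpret a model
of $\Th(M)$ in every model of $\Th(N)$. We then call $\Th(M)$
\emph{completely interpretable} in $\Th(N)$.

We use the Ryll-Nardzewski theorem in the following form: a complete
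theory is $\omega$-categorical if and only if, for each finite tuple of
variables, there are only finitely many formulas in these variables up
to equivalence. See \cite[Theorem 4.3.1]{TZ}; the proof is the same for
many sorts.

\begin{cor}[Casanovas, Pel\'aez, Ziegler]\label{main}
For each many-sorted $\omega$-categorical theory $T$ there is a
one-sorted $\omega$-categorical theory in which $T$ is completely
interpretable.
\end{cor}
\begin{proof}
Form $M^\ast$ from the countable model $M$ of $T$. Let $N$ be the
one-sorted structure on $X$ which has a symbol for each relation on $X$
that is $0$-definable in $M^\ast$. Its language is countable, and it has
no further $0$-definable relations.

By Lemma~\ref{translation} with $\bar v$ empty, a $0$-definable set of
$k$-tuples of distinct points is determined by an $L$-formula in
$\bar u_k$. Since $T$ is $\omega$-categorical, there are only finitely
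many such sets for each $k$. An arbitrary $0$-definable subset of $X^k$
splits according to the finitely many patterns of equalities between
its coordinates, and each piece becomes such a set when the repeated
coordinates are deleted. So $X^k$ has finitely many $0$-definable
subsets, and $\Th(N)$ is $\omega$-categorical.

By Lemma~\ref{translation} with $k=0$, a relation on the sorts of $M$
is $0$-definable in $M$ if and only if it is $0$-definable in $M^\ast$.
As the maps $f_n$ are surjective and $0$-definable in $M^\ast$, this
holds if and only if its preimage is $0$-definable in $M^\ast$, or
equivalently in $N$. So the $f_n$ give a complete interpretation of $M$
in $N$.
\end{proof}

\noindent\textbf{Remarks}
\begin{enumerate}
\item As in \cite{CPZ}, the interpreted sorts are also stably embedded.
  Indeed, the equivalence in Lemma~\ref{translation} is first-order, so
  it holds in every model of $\Th(M^\ast)$. It shows that a relation on
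  the sorts of $L$ which is definable from distinct points $\bar a$ and
  parameters $\bar m$ in the sorts of $L$ is $L$-definable from
  $c[\bar a]$ and $\bar m$.
\item The $\omega$-categoricity of $T$ was used only to count formulas.
  For any complete theory $T$ and any countable model $M$, the $f_n$
  give a complete interpretation with stably embedded sorts.
\end{enumerate}

For the application we recall some facts from \cite{CLPZ}. In a monster
model, equality of Lascar strong types $\EL$ is the transitive closure
of the relation which holds between two tuples if they begin an
infinite indiscernible sequence. It is also the orbit relation of the
group generated by the automorphisms which fix some small model
pointwise. A countable theory is $G$-compact if and only if $\EL$ is
type-definable over $\emptyset$ on countable tuples of any given sorts.
The deduction below is essentially that of \cite[Corollary 3.3]{CPZ}.

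\begin{cor}[Ivanov]\label{ivanov}
Some one-sorted $\omega$-categorical theory fails to be $G$-compact.
\end{cor}
\begin{proof}
Let $T$ be the many-sorted $\omega$-categorical theory of \cite{CLPZ}
that is not $G$-compact. Take $M^\ast$ and $N$ as above and work in a
monster model of $\Th(M^\ast)$. Indiscernibility depends only on the
induced structure. So $\EL$ agrees with the corresponding relation of
$\Th(N)$ on tuples of points, and with that of $T$ on tuples from the
sorts of $L$.

Since $\EL$ is the orbit relation of a group of automorphisms and the
$f_n$ are $0$-definable surjections, $\EL$ on countable tuples from the
sorts of $L$ is the image under the $f_n$ of $\EL$ on countable tuples
of points. If $\Th(N)$ were $G$-compact, this image would be
type-definable by compactness, and by Lemma~\ref{translation} the type
could be taken in $L$. Then $T$ would be $G$-compact, a contradiction.
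\end{proof}

\begin{thebibliography}{9}

\bibitem{BEKP} M. Bodirsky, D. Evans, M. Kompatscher and M. Pinsker.
A counterexample to the reconstruction of $\omega$-categorical
structures from their endomorphism monoid.
\emph{Israel J. Math.} 224 (2018), 57--82. arXiv:1510.00356.

\bibitem{CLPZ} E. Casanovas, D. Lascar, A. Pillay and M. Ziegler.
Galois groups of first order theories.
\emph{J. Math. Log.} 1 (2001), 305--319.

\bibitem{CPZ} E. Casanovas, R. Pel\'aez and M. Ziegler.
On many-sorted $\omega$-categorical theories.
\emph{Fund. Math.} 214 (2011), 285--294. arXiv:1012.4370.

\bibitem{CH} Z. Chatzidakis and E. Hrushovski.
Model theory of difference fields.
\emph{Trans. Amer. Math. Soc.} 351 (1999), 2997--3071.

\bibitem{Iv} A. Ivanov.
An $\aleph_0$-categorical theory which is not $G$-compact and does not
have AZ-enumerations. arXiv:math/0602126, 2006.

\bibitem{La} D. Lascar.
On the category of models of a complete theory.
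\emph{J. Symbolic Logic} 47 (1982), 249--266.

\bibitem{TZ} K. Tent and M. Ziegler.
\emph{A Course in Model Theory}. Lecture Notes in Logic 40,
Cambridge University Press, 2012.

\bibitem{Wa} E. Walsberg.
Trace definability IV: higher arity notions. arXiv:2605.19513, 2026.

\end{thebibliography}

\end{document}
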